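\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Scalar Mode Stability of Myers--Perry Black Holes\\ with Arbitrary Spins and Two Non-Rotating Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mode stability, on the real axis and in the upper half plane, is proved for the wave and Klein--Gordon equations on every Myers--Perry black hole of dimension $D\geq 7$ for which two rotation parameters vanish. The other rotation parameters are arbitrary in number and size and need not be equal.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 83C57; 34M35; 35L05

\section{Introduction}

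This paper concerns the question whether a scalar field on a rapidly rotating black hole of high dimension can grow exponentially in time. The Myers--Perry black hole \cite{MP} of dimension $D$ has $\lfloor (D-1)/2\rfloor$ rotation parameters. Our result (Theorems~\ref{Treal} and~\ref{Tmain}) reads:

{\it If $D\geq 7$ and at least two rotation parameters are zero, then the Klein--Gordon equation with any mass $M\geq 0$ has no growing modes and no modes with real frequency.}

In this family there is a horizon for all values of the remaining parameters. It contains ultraspinning black holes with any number of different spins. These are expected to be unstable under gravitational perturbations \cite{EM}.

We mention the work closest to ours. For the Kerr metric and $M=0$, growing modes were excluded by Whiting \cite{Wh} and real modes by Shlapentokh-Rothman \cite{SR2}. For $M>0$ growing modes do occur \cite{SR1}. Whiting's method, which rests on an integral transformation of a confluent Heun equation, was carried over to $D=5$, $M=0$ in \cite{CGPW}. For $D\geq 6$ and rapid rotation we know only of numerical and heuristic evidence. In particular, stability for one non-zero spin was suggested by the computations in \cite{CSY,MI}.

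An {\it outline} of the method is as follows. Separation of variables leads to a second order equation with a regular singularity at the horizon and an irregular singularity at infinity. Each of these points singles out a line in the solution space, and there is a mode if the two lines coincide. The equation has one accessory parameter for each distinct non-zero spin, and these parameters are not known explicitly. However, they also occur in an angular equation, which has (up to an elementary factor) an entire solution with only real zeros. This yields a partial fraction expansion with residues of known sign (Section~\ref{S3}). For a superradiant frequency the expansion implies that the radial potential has a single barrier, is monotone on the side of the horizon and satisfies a convexity condition on the side of infinity. These properties keep the two lines apart (Section~\ref{S4}). Growing modes are then excluded by deforming the rotation parameters to zero (Section~\ref{S5}).

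Black holes with fewer than two vanishing rotation parameters are not covered.

\section{The radial equation}\label{S2}

\subsection{Definition of the family}

Let $\xi_1,\dots ,\xi_{D-1}$ be the coordinate functions on the unit sphere $\mathbb S\subset\mathbb R^{D-1}$, and write $\xi_{2j-1}+i\xi_{2j}=\sqrt{\eta_j}\,e^{i\phi_j}$. Given are $\mu>0$ and rotation parameters $a_j\geq 0$. Put $\beta_{2j-1}=\beta_{2j}=a_j^2$, and $\beta_{D-1}=0$ if $D$ is even. {\it Throughout, $D\geq 7$ and at least two of the $a_j$ vanish.} Thus at least four of the $\beta_\alpha$ vanish.

We use the variable $x=r^2$, write ${}'=\frac{d}{dx}$, $\theta=x\frac{d}{dx}$, and define
\begin{gather*}
P=\prod_\alpha (x+\beta_\alpha)^{1/2},\qquad \Delta=P-\mu x,\qquad F=\sum_\alpha\frac{\xi_\alpha^2}{x+\beta_\alpha},\\
f=P/x,\qquad g=\mu/f,\qquad h=1-g=\Delta/P .
\end{gather*}
The function $f/x$ is nondecreasing. Hence $f=\mu$ has one positive root $x_+$, and
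\begin{equation}\label{varpi}
\varpi:=\frac gh=\frac{\mu x}{\Delta}\leq\frac{x_+}{x-x_+}\qquad\text{for } x>x_+ .
\end{equation}
The Myers--Perry metric on the exterior $x>x_+$ is
\[
-dt^2+\frac{\mu}{PF}\Big(dt-\sum_j a_j\eta_j\,d\phi_j\Big)^2+\frac{F}{4h}\,dx^2+\sum_\alpha(x+\beta_\alpha)\,d\xi_\alpha^2 .
\]
Its volume density is $PF/2$. With $L_{\alpha\gamma}=\xi_\alpha\partial_\gamma-\xi_\gamma\partial_\alpha$, its inverse is
\[
-\partial_t^2-\frac{\mu}{\Delta F}\Big(\partial_t+\sum_j\frac{a_j\partial_{\phi_j}}{x+a_j^2}\Big)^2+\frac{4h}{F}\partial_x^2+\frac1F\sum_{\alpha<\gamma}\frac{L_{\alpha\gamma}^2}{(x+\beta_\alpha)(x+\beta_\gamma)} .
\]
Consider a smooth function $e^{-i\omega t}\Psi(x,\xi)$ with $\partial_{\phi_j}\Psi=im_j\Psi$. The Klein--Gordon equation for this function is
\begin{equation}\label{KG}
\frac4P(\Delta\Psi')'+\mathcal G(x)\Psi+\frac{\mu k^2}{\Delta}\Psi=0,
\end{equation}
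where
\[
k=\omega-\sum_j\frac{a_jm_j}{x+a_j^2},\qquad
\mathcal G(x)=\kappa^2F+\sum_{\alpha<\gamma}\frac{L_{\alpha\gamma}^2}{(x+\beta_\alpha)(x+\beta_\gamma)},\qquad \kappa^2=\omega^2-M^2 .
\]
We choose the branch of $\kappa$ with $\Im\kappa>0$ for $\Im\omega>0$, and extend it continuously to real $\omega$. For real $\omega$ with $|\omega|>M$, it has the sign of $\omega$.

We use the known fact that {\it the operators $\mathcal G(x)$ on $\mathbb S$ commute for different values of $x$}. For distinct $\beta_\alpha$ their residues are the commuting integrals of the quantum Neumann system \cite{BT}, and the general case follows by continuity. This is the separability of the Klein--Gordon equation found in \cite{FKK}.

Let $Y$ be a joint eigenfunction of norm one with the given $m_j$, say $\mathcal G(x)Y=G(x)Y$. We call the rational function $G$ a {\it joint eigenvalue}. It is real if $\omega$ is real. For $\Psi=u(x)Y$ one obtains the {\it radial equation}
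\begin{equation}\label{rad}
4(\Delta u')'+P\Big(G+\frac{\mu k^2}{\Delta}\Big)u=0 .
\end{equation}
One has $G=\kappa^2x^{-1}-\lambda x^{-2}+O(x^{-3})$, where $\lambda$ is an eigenvalue of
\[
\mathcal A=-\Delta_{\mathbb S}+\kappa^2\sum_\alpha\beta_\alpha\xi_\alpha^2
\]
and $\Delta_{\mathbb S}$ is the Laplacian of the round sphere.

\subsection{The singular points $x_+$ and $\infty$}\label{S22}

Suppose that $\Im\omega\geq0$.

1.~The point $x_+$ is a regular singularity with exponents $\pm i\delta$, where $\delta=\mu\sqrt{x_+}\,k(x_+)/(2\Delta'(x_+))$. Since $\Im\delta\geq0$, there is a unique solution
\[
u_{\rm hor}=(x-x_+)^{-i\delta}\big(1+O(x-x_+)\big)
\]
for which the second factor is holomorphic at $x_+$.

2.~The function $U=u\sqrt{\Delta/r}$ satisfies
\begin{equation}\label{inf}
\frac{d^2U}{dr^2}+\Big(\kappa^2-\frac{\nu^2-1/4}{r^2}+O(r^{-4})\Big)U=0,\qquad \nu^2=\lambda+\frac{(D-3)^2}{4}.
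\end{equation}
For $\kappa\neq0$, let $u_\infty$ be the solution with $U\sim e^{i\kappa r}$. For $\kappa=0$ one has $\lambda\geq 0$, so we may take $\nu\geq2$, and $u_\infty$ is the solution with $U\sim r^{1/2-\nu}$.

3.~A {\it real mode} is a pair $(\omega,G)$, with $\omega\in\mathbb R$, for which $u_{\rm hor}$ and $u_\infty$ are proportional. A {\it growing mode} is a smooth solution $\Psi\neq0$ of \eqref{KG}, not necessarily a product, with $\Im\omega>0$ and
\begin{equation}\label{L2}
\int_{x_+}^\infty\!\int_{\mathbb S}|\Psi|^2\,\frac{f}{h}\,d\xi\,dx<\infty .
\end{equation}
For $\Psi=uY$ this condition says that $u$ is a multiple both of $u_{\rm hor}$ and of $u_\infty$.

The Frobenius series and the Volterra equation for $u_\infty$ show that, for $\kappa\ne0$, both solutions depend continuously on all parameters. They are holomorphic in $\omega$ for $\Im\omega>0$, and entire in the coefficients of the polynomial $G\prod(x+\beta_\alpha)$ other than its leading coefficient $\kappa^2$. At $\kappa=0$ we need a supplement.

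\begin{Lemma}\label{Lcont}
The line $\mathbb Cu_\infty$ depends continuously on $\omega$, the $a_j$ and the joint eigenvalue $G$, also at points where $\kappa=0$.
\end{Lemma}

\begin{proof}
Near such a point, $\nu$ is close to a real number $\geq2$. Without its error term, \eqref{inf} has the solution $U_0=\kappa^\nu\sqrt r\,H^{(1)}_\nu(\kappa r)$. As $\kappa\to0$, this tends to a non-zero multiple of $r^{1/2-\nu}$.

For real $\nu>0$, the function $z^\nu H^{(1)}_\nu(z)$ has no zeros with $\Im z\geq0$ \cite[\S15.7]{Wa}. By its expansions at $0$ and $\infty$, the same holds for nearby complex $\nu$, and $|U_0|$ is uniformly comparable to the decreasing function $(r^{-1}+|\kappa|)^{\Re\nu-1/2}e^{-r\Im\kappa}$. The Volterra equation for $U/U_0$ has the kernel $O(s^{-4})\,U_0(s)^2\int_r^sU_0^{-2}$ for $s\geq r$. This is $O(s^{-3})$ uniformly, and the lemma follows by dominated convergence.
\end{proof}

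\subsection{Reduction to superradiant frequencies}

\begin{Lemma}\label{Lsuper}
A real mode has $\kappa^2>0$ and $\omega k(x_+)<0$. In particular, $k$ has a zero $x_*>x_+$.
\end{Lemma}

\begin{proof}
The flux $\Im(\Delta\bar uu')$ is constant. At $x_+$ it is a positive multiple of $-k(x_+)$. If $\kappa^2>0$, then at $\infty$ it is a positive multiple of $\omega$. Since $k(\infty)=\omega$, the assertion follows in this case.

Suppose that $\kappa^2\leq0$. Then the flux is zero and so $k(x_+)=0$. Put $I=F\sum_j m_j^2/((x+a_j^2)\eta_j)$. For the metric $\sum(x+\beta_\alpha)d\xi_\alpha^2$ on $\mathbb S$, the vectors $\partial_{\phi_j}$ are orthogonal and have squared lengths $(x+a_j^2)\eta_j$. Therefore
\[
G\leq-\int_{\mathbb S}F|dY|^2\leq-\int_{\mathbb S}I|Y|^2 .
\]
Further $k=(x-x_+)\sum_j\frac{a_j}{x_++a_j^2}\frac{m_j}{x+a_j^2}$, and Cauchy's inequality gives $k^2\leq(x-x_+)^2I/(4x_+)$. By \eqref{varpi} one has $\mu k^2/\Delta\leq I/4$ on $\mathbb S$. Hence $G+\mu k^2/\Delta\leq0$.

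Multiply \eqref{rad} by $\bar u$ and integrate. The boundary terms vanish, so $u'=0$. As $u$ tends to zero at $\infty$, this is a contradiction.
\end{proof}

\section{The joint eigenvalues}\label{S3}

In this section $\omega$ is real, $\kappa^2>0$ and some $a_j$ is non-zero.

Let $0=b_0<b_1<\dots<b_n$ be the distinct values of the $\beta_\alpha$, with multiplicities $2s_i$. Then $s_0\geq2$, and $s_1,\dots,s_n$ are positive integers. Put
\[
x_i=x+b_i,\qquad t_i=\frac{x}{x_i},\qquad N=\frac{\theta f}{f}=\sum_{i\geq0}s_it_i-1 .
\]
Thus $P=\prod x_i^{s_i}$ and $\theta t_i=t_i(1-t_i)$. For $x>0$ one has
\begin{equation}\label{N}
0\leq\theta N=\sum_{i\geq1}s_it_i(1-t_i)\leq\sum_{i\geq1}s_it_i\leq N-1 .
\end{equation}

The operators $\mathcal G(x)$ commute with the group $\prod {\rm O}(2s_i)$. Without changing $G$ or the $m_j$, we may therefore suppose that $Y$ is a spherical harmonic of some degree $\ell_i$ in the angles of the $i$th block of coordinates. Put $\nu_i=\ell_i+s_i$. For $i\geq1$, let $\hat m_i$ be the sum of the $m_j$ with $a_j^2=b_i$, and put $\hat m_0=0$. Then
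\[
|\hat m_i|\leq\ell_i,\qquad k=\omega-\sum_i\frac{\sqrt{b_i}\,\hat m_i}{x_i}.
\]
The coefficient of $x_i^{-2}$ in the Laurent expansion of $G$ at $-b_i$ is $-\ell_i(\ell_i+2s_i-2)$.

\subsection{The angular equation}

\begin{Lemma}\label{Lzeros}
The equation $4(Pv')'+PGv=0$ has a solution $v=e(x)\prod x_i^{\ell_i/2}$, where $e\neq 0$ is a real entire function of order at most $1/2$ with only real zeros.
\end{Lemma}

\begin{proof}
For general $\xi$, the function $x\mapsto F$ has one zero $y_j$ in each interval $(-b_j,-b_{j-1})$. The $y_j$ and the angles of the blocks are the ellipsoidal coordinates on $\mathbb S$. Write $\pi(x)=\prod x_i$ and $\mathcal D_j=4P(y_j)^{-1}\partial_{y_j}P(y_j)\partial_{y_j}$. Let $\mathcal L_i$ be the Laplacian in the angles of the $i$th block $\xi^{(i)}$. The classical expression for the flat Laplacian in confocal coordinates gives
\[
\mathcal G(x)=F\Big(\kappa^2+\sum_i\frac{\mathcal L_i}{|\xi^{(i)}|^2x_i}\Big)-\sum_j\frac{\pi(y_j)}{\pi(x)}\Big(\prod_{l\neq j}\frac{x-y_l}{y_j-y_l}\Big)\mathcal D_j .
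\]
Substituting $x=y_j$ yields $\mathcal D_jY+G(y_j)Y=0$. So the equation of the lemma has a bounded non-zero solution on each interval $(-b_j,-b_{j-1})$.

The exponents at $-b_i$ are $\ell_i/2$ and $1-s_i-\ell_i/2$. The bounded local solutions are the multiples of the Frobenius solution with exponent $\ell_i/2$. The equation for $e=v\prod x_i^{-\ell_i/2}$ has the form
\begin{equation}\label{eeq}
e''+\Big(\sum_i\frac{\nu_i}{x_i}\Big)e'+(\text{rational function})\cdot e=0,
\end{equation}
and it follows that it has a real solution $e\ne0$ which is holomorphic along $[-b_n,0]$. There are no other finite singular points, so $e$ is entire.

The function $v\sqrt{P/r}$ satisfies an equation of the form \eqref{inf}. Hence it equals $cU_++\bar cU_-$ with $c\ne0$, where $U_\pm\sim e^{\pm i\kappa r}$ for $|\arg r|\leq3\pi/4$. This gives the bound for the order. Moreover $cU_+/(\bar cU_-)=e^{2i\Theta}$, where $\Theta$ is real for large real $r$, $\Theta-\kappa r$ is bounded and $d\Theta/dr\to\kappa$. So $\Theta$ is not real at large non-real $r$ with $\Re r\geq0$. Thus $e$ has only finitely many non-real zeros.

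We finish with the argument used for Heine--Stieltjes polynomials \cite[\S6.8]{Sz}. Suppose that $z$ is a zero with maximal imaginary part and that $\Im z>0$. It is simple, and Hadamard's factorization together with \eqref{eeq} gives
\[
2\sum_{\tilde z\neq z}\frac1{z-\tilde z}+\sum_i\frac{\nu_i}{z+b_i}=0,
\]
where $\tilde z$ runs over the other zeros. The left hand side has negative imaginary part, a contradiction.
\end{proof}

\subsection{A partial fraction expansion}

A {\it Stieltjes function} will mean a finite sum of terms $c/(x+b)$ with $b,c\geq0$.

The function $\tilde v=\sqrt P\,v=e\prod x_i^{\nu_i/2}$ satisfies $\tilde v''+T_0\tilde v=0$, where
\[
4x^2T_0-1=x^2G-N^2-2\theta N .
\]
It vanishes at each $-b_i$. From now on, $y_j$ denotes a fixed point of $(-b_j,-b_{j-1})$ at which $|\tilde v|$ is maximal. At this point $\tilde v'=0$, so that $T_0=-(\tilde v'/\tilde v)'$. By Lemma~\ref{Lzeros} one has $(e'/e)'\leq 0$. Therefore
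\[
\tilde G:=4T_0-2\sum_i\frac{\nu_i}{x_i^2}\qquad\text{satisfies}\qquad\tilde G(y_j)\geq0 .
\]
Define
\[
S=\frac{\prod_j(x-y_j)}{\prod_ix_i}=\sum_{i\geq0}\frac{p_i}{x_i},\qquad B=xS=\sum_{i\geq 0} p_it_i,\qquad w_i=\frac{p_i}{x_iS}.
\]
The zeros and poles of $S$ interlace, so $p_i>0$. Further $\sum p_i=\sum w_i=1$, and $B$ is increasing and concave for $x>0$.

The function $\tilde G/S$ has at most simple poles and takes the value $\kappa^2$ at $\infty$. Its residue at $-b_i$ is $-\nu_i^2/p_i$, and its residue at $y_j$ is $\tilde G(y_j)/S'(y_j)\leq0$. Thus
\begin{equation}\label{pf}
\frac{\tilde G}{S}=\kappa^2-\sum_i\frac{\nu_i^2}{p_ix_i}-(\text{a Stieltjes function}).
\end{equation}
The next proposition contains all that we need to know about $G$.

\begin{Proposition}\label{PQ}
Put $A=\sum_i\hat m_i^2/(p_ix_i)$ and define $Q$ by
\[
x^2G-N^2-2\theta N=xB\,(\kappa^2-A-Q).
\]
Then $Q(\infty)=0$, and for $x>0$:
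\begin{enumerate}\itemsep=0pt
\item[{\rm(a)}] $xBQ\geq N^2+2\theta N$;
\item[{\rm(b)}] $xBQ$ is nondecreasing;
\item[{\rm(c)}] $Q'\leq0$ and $Q''\geq0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $C_i=\frac1{p_ix_i}-\frac1{x_i^2S}$. This function vanishes at $\infty$, and its only poles are the $y_j$, where the residues are positive. So it is a Stieltjes function. One has $\nu_i\geq s_i$ and $\nu_i^2-\hat m_i^2-2\nu_i\geq s_i^2-2s_i$. It follows from \eqref{pf} and $s_0\geq 2$ that $Q-Q_1$ and $Q_1-Q_2$ are Stieltjes functions, where
\[
Q_1=\frac1{x^2S}+\sum_{i\geq0}\Big(\frac{s_i^2-2s_i}{p_ix_i}+2s_iC_i\Big),\qquad
Q_2=\frac1{p_0x}+\sum_{i\geq1}\Big(2C_i-\frac1{p_ix_i}\Big).
\]
In particular $Q(\infty)=0$. Stieltjes functions are nonnegative and satisfy (b) and (c). So it suffices to prove (a) for $Q_1$, and (b), (c) for $Q_2$.

(a)~By Cauchy's inequality,
\[
xBQ_1=1+\sum_i\frac{s_i^2t_i^2}{w_i}-2\sum_is_it_i^2\geq1+(N+1)^2-2(N+1-\theta N)=N^2+2\theta N .
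\]

(b)~One computes
\[
xBQ_2=1+\sum_{i\geq1}\Big(\Big(\frac{p_i}{p_0}+\frac{p_0}{p_i}\Big)t_i-t_i^2\Big)+\sum_{i,j\geq1,\ i\neq j}\frac{p_j}{p_i}\,t_it_j .
\]
This is increasing in each $t_i\in(0,1)$.

(c)~Write $C_i=1/(p_iz)$ with $z=x_i/(1-w_i)=x_i+p_i/(S-p_i/x_i)$. The reciprocal of a non-zero Stieltjes function is increasing and, by Cauchy's inequality, concave. So $z'\geq1$ and $z''\leq0$. For $q=1,2$ this gives
\[
\frac{(-1)^q}{q!}\,C_i^{(q)}\geq\frac{(1-w_i)^3}{p_ix_i^{q+1}} .
\]
For $0\leq w\leq1$ one has
\[
2(1-w)^3-1+4w^2=(1-3w)^2+w^2(1-2w)=(2w-1)(4w-1)+2w^2(1-w)\geq0 ;
\]
use the first expression for $w\leq\frac12$ and the second for $w\geq\frac12$. Since $p_i=w_ix_iS$ and $x_i\geq x$, we find
\[
\frac{(-1)^q}{q!}\,S\,Q_2^{(q)}\geq\frac1{w_0x^{q+2}}-\sum_{i\geq1}\frac{4w_i}{x_i^{q+2}}\geq\frac{1-4w_0(1-w_0)}{w_0x^{q+2}}\geq0 .\qedhere
\]
\end{proof}

\section{The superradiant case}\label{S4}

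Suppose that $\omega$ is real, $\kappa^2>0$, $k(x_+)\neq0$ and $k(x_*)=0$ for some $x_*>x_+$. Then $k$ is not constant, so Section~\ref{S3} applies.

\subsection{The potential $W$}

Introduce $\sigma\in\mathbb R$ by $\frac d{d\sigma}=h\theta$, and put $\psi=\sqrt f\,u$ and $J=N^2-2\theta N$. By \eqref{N} one has $J>0$. Equation \eqref{rad} becomes
\begin{equation}\label{W}
4\frac{d^2\psi}{d\sigma^2}+W\psi=0,\qquad W=h(x^2G-N^2-2\theta N)+gxk^2-hgJ .
\end{equation}
In the notation of Proposition~\ref{PQ},
\[
W=h\,xB\,E,\qquad E=\kappa^2-A-Q+\frac{\varpi k^2}{B}-\frac{gJ}{xB}.
\]
Put $X=x-x_*$ and $v_i=\hat m_i/(p_i(x_*+b_i))$, and define
\[
V=\sum p_iv_i^2,\qquad R=\sum\frac{p_iv_i^2}{x_i},\qquad T=\sum\frac{p_i\sqrt{b_i}\,v_i}{x_i}.
\]
The equation $k(x_*)=0$ reads $\omega=\sum p_i\sqrt{b_i}\,v_i$. Hence the constant $c_*=\sum p_ib_iv_i^2-\kappa^2$ is nonnegative. Using $x_*+b_i=x_i-X$ one finds
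\begin{equation}\label{ident}
k=XT,\qquad A-\kappa^2=c_*+(2x_*-x)V+X^2R,\qquad xk^2\leq X^2VB .
\end{equation}
The last formula follows from $T^2\leq V\sum p_ib_i/x_i^2\leq VS$.

\subsection{The barrier}

\begin{Lemma}\label{Lbar}
On the interval $\sqrt{x_+x_*}\leq x\leq\frac85x_*$ one has $W<0$. The integral of $|W|\,d\sigma$ over this interval is larger than $2\sqrt{W(x_+)}$.
\end{Lemma}

\begin{proof}
Put $y=x/x_*$, $y_+=x_+/x_*$ and $d=1-y_+$. By Proposition~\ref{PQ}(a), \eqref{varpi} and \eqref{ident},
\[
-\frac Wh\geq1+BVx_*^2\,\chi(y),\qquad\chi(y)=y(2-y)-\frac{y_+(1-y)^2}{y-y_+}.
\]
For $\sqrt{y_+}\leq y\leq1$, the inequality $y_+\leq y^2$ gives $\chi\geq y$. For $1\leq y\leq\frac85$ one has
\[
\chi\geq y(2-y)-y_+(y-1)=d\cdot y(2-y)+y_+(1+y-y^2)\geq d\cdot y^2(2-y)^2 .
\]
This proves the first statement. It also shows that
\[
\int_{\sqrt{y_+}}^{8/5}\sqrt\chi\,\frac{dy}y\geq2\big(1-(1-d)^{1/4}\big)+0.42\sqrt d\geq\frac d2+\frac{3d^2}{16}+0.21\,d(3-d)>d .
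\]
Put $K=B(x_+)Vx_*^2$. By \eqref{ident}, $0<W(x_+)=x_+k(x_+)^2\leq d^2K$. Finally,
\[
|W|\,d\sigma\geq(1+K\chi)\frac{dy}y\geq2\sqrt{K\chi}\,\frac{dy}y .\qedhere
\]
\end{proof}

\subsection{The side of the horizon}

\begin{Lemma}\label{Lin}
The function $W/X^2$ is nonincreasing on $(x_+,x_*)$.
\end{Lemma}

\begin{proof}
We have to show that $\theta W\leq\frac{2x}XW$; note that $X<0$. Write
\[
W=gxk^2-h\Xi_1-h(\Xi_2+gJ),\qquad\Xi_1=xB(A-\kappa^2),\qquad\Xi_2=xBQ .
\]
We treat the three terms separately, using $\theta h=-\theta g=gN$.

1.~By Cauchy's inequality and \eqref{N},
\[
(\theta T)^2\leq R\sum_{i\geq1}p_it_i^2\leq RB(N-1).
\]
Hence $2|kX\theta T|\leq(N-1)k^2+X^2RB$. Since $xBX^2R\leq\Xi_1$ by \eqref{ident},
\[
\theta(gxk^2)=\Big(\frac{2x}X-(N-1)\Big)gxk^2+2gx\,kX\theta T\leq\frac{2x}X\,gxk^2+g\Xi_1 .
\]

2.~The function $\Xi_1/X^2=xB\big(c_*+(x_*+|X|)V\big)/X^2+B\cdot xR$ is positive and nondecreasing. Together with $N\geq1$ this gives
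\[
\theta(h\Xi_1)\geq g\Xi_1+\frac{2x}X\,h\Xi_1 .
\]

3.~One has $\theta^2N\leq\theta N$, and so $\theta J\geq0$. Proposition~\ref{PQ} gives $\Xi_2\geq J$ and $\theta\Xi_2\geq0$. Therefore
\[
\theta\big(h(\Xi_2+gJ)\big)\geq gN(\Xi_2+gJ-hJ)\geq0\geq\frac{2x}X\,h(\Xi_2+gJ).
\]
Subtracting the last two inequalities from the first proves the lemma.
\end{proof}

\subsection{The side of infinity}

In this subsection $x\geq\frac85x_*$, so that $x_*/X\leq\frac53$. The difficult term of $E$ is $\varpi k^2/B$. We factor it as $\rho\,\Gamma$, where
\[
\Gamma=\frac{x_*k^2}{XB},\qquad\rho=\rho_1\rho_2,\qquad\rho_1=\frac{x_+X}{x_*(x-x_+)},\qquad\rho_2=\frac{\varpi\,(x-x_+)}{x_+}.
\]
Both $\rho_1$ and $\rho_2$ take values in $(0,1]$.

\begin{Lemma}\label{LGamma}
The function $A-\Gamma$ is convex. Moreover
\[
0\leq\Gamma/x\leq\tfrac14|A'|,\qquad-0.29\,|A'|\leq\Gamma'\leq0.71\,|A'| .
\]
\end{Lemma}

\begin{proof}
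The rational function $\Gamma$ vanishes at $\infty$ and is regular at $x_*$. Its poles are simple. At a zero $y_j$ of $B$ the residue is $\leq0$, because $X<0<B'$ there. At $-b_i$ the residue is $\frac{x_*}{x_*+b_i}\hat m_i^2/p_i\leq\hat m_i^2/p_i$. Hence $A-\Gamma$ is a Stieltjes function, and so it is convex.

Put $z_i=\hat m_i/(\sqrt{p_i}\,x_i)$, so that $|A'|=\sum z_i^2$. Then
\[
\Gamma=\frac{x_*X}x\,Z^2,\qquad Z=\frac T{\sqrt S}=\sum\zeta_iz_i,\qquad\zeta_i=\frac{\sqrt{b_ix_iw_i}}{x_*+b_i}.
\]
The identity $x(x_*+b_i)=x_*x_i+b_iX$ gives $x^2(x_*+b_i)^2\geq 4x_*x_ib_iX$. Hence $\frac{x_*X}x\zeta_i^2\leq\frac x4w_i$, and Cauchy's inequality gives the bound for $\Gamma$.

Next, put $\bar t=\sum w_it_i=-\theta S/S$. Then $\theta Z=\sum\zeta_iz_i(\bar t/2-t_i)$, and
\[
\sum w_i(t_i-\bar t/2)^2\leq\bar t-\tfrac34\bar t^{\,2}\leq\tfrac13 .
\]
Consider the formula
\[
\Gamma'=\frac{x_*}X\,\frac\Gamma x+\frac{2x_*X}{x^2}\,Z\,\theta Z .
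\]
The first term lies between $0$ and $\frac5{12}|A'|$. The second has absolute value at most $|A'|/(2\sqrt3)$.
\end{proof}

\begin{Lemma}\label{Lrho}
One has $-\frac12\leq\theta\rho\leq\frac5{12}\rho_2$ and $x^2\rho''\leq4.4\,(1-\rho_2)+\frac14$.
\end{Lemma}

\begin{proof}
The function $\rho_1$ is increasing and concave. The identity $x_*(x-x_+)=x(x_*-x_+)+x_+X$ gives
\[
\theta\rho_1=\frac{x_+x(x_*-x_+)}{x_*(x-x_+)^2}\leq\frac{x_*}{4X}\leq\frac5{12}.
\]
So it suffices to show that $-\frac12\leq\theta\rho_2\leq0$ and $x^2\rho_2''\leq4.4(1-\rho_2)+\frac14$.

Write $\rho_2=1/(1+\Lambda)$. Then
\[
1+\Lambda=\frac{x_+}\mu\int_0^1f'\big(x_++s(x-x_+)\big)\,ds .
\]
The function $f$ is a positive combination of powers $x^j$ with $j\in\{1,\frac32,2,\dots\}$. Hence $f''\geq0$ and $xf'''\geq-f''/2$. Since $sx\leq x_++s(x-x_+)$, it follows that $\Lambda'\geq0$ and $x\Lambda''\geq-\Lambda'/2$.

For an upper bound on $\theta\Lambda$, write $f/\mu=(1+z)x/x_+$ and $q=x/(x-x_+)\leq\frac83$. Then $\Lambda=qz$ and $\theta q=q-q^2$. The function $\log(1+z)$ is concave in $x$ and vanishes at $x_+$, so $\theta\log(1+z)\leq q\log(1+z)$. Therefore
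\[
\theta\Lambda\leq\Lambda+q^2\big((1+z)\log(1+z)-z\big)=\Lambda+q^2\int_0^z\log(1+s)\,ds .
\]
The bound $\log(1+s)\leq s$ gives $\theta\Lambda\leq\Lambda+\Lambda^2/2$. Thus $-\theta\rho_2=\theta\Lambda/(1+\Lambda)^2\leq\frac12$. The bound $\log(1+s)\leq\sqrt s$ gives
\[
(\theta\Lambda)^2\leq\Lambda^2\big(1+\tfrac23\sqrt{q\Lambda}\big)^2\leq\big(1+\tfrac49q\big)\Lambda^2(1+\Lambda)\leq2.2\,\Lambda^2(1+\Lambda).
\]
We conclude that
\[
x^2\rho_2''=\frac{2(\theta\Lambda)^2}{(1+\Lambda)^3}-\frac{x^2\Lambda''}{(1+\Lambda)^2}\leq4.4\,(1-\rho_2)^2+\frac14 .\qedhere
\]
\end{proof}

\begin{Lemma}\label{LJ}
The function $gJ/(xB)$ is decreasing and convex.
\end{Lemma}

\begin{proof}
The function $1/B$ is positive, decreasing and convex. So it suffices to consider $j=gJ/x$. Differentiation gives
\begin{align*}
-\frac{x^2j'}g&=(N+1)N^2-4\sum_{i\geq1}s_it_i(1-t_i)(N+t_i),\\
\frac{x^3j''}g&=(N+1)(N+2)N^2+4(\theta N)^2\\
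&\qquad-\sum_{i\geq1}s_it_i(1-t_i)\big(7N^2+6N+12t_i(N+t_i)\big).
\end{align*}
Since $N\geq1$, one has $(1-t_i)(N+t_i)\leq N$ and $12N\leq7N^2+6N$. By \eqref{N}, the first expression is at least
\[
(N+1)N^2-4N(N-1)=N(N^2-3N+4)>0 .
\]
The second is at least
\[
(N+1)(N+2)N^2-(N-1)(7N^2+6N)=N\big((N+1)(N^2-5N+8)-2\big).
\]
This is positive because $N^2-5N+8\geq\frac74$.
\end{proof}

\begin{Proposition}\label{Pout}
The function $W$ has exactly one zero $x_{\rm out}>\frac85x_*$. For $x>x_{\rm out}$ it is positive, and $W^{-1/2}$ is a convex function of $\sigma$.
\end{Proposition}

\begin{proof}
Put $E_1=-A+\rho\Gamma$. Then
\[
-A''+\rho\Gamma''=-(1-\rho)A''-\rho(A-\Gamma)''\leq0 .
\]
Lemmas~\ref{LGamma} and~\ref{Lrho} now give
\begin{align*}
E_1'&=|A'|+\rho\Gamma'+(\theta\rho)\,\Gamma/x\geq(0.875-0.29\rho_2)\,|A'|,\\
xE_1''&\leq2(\theta\rho)\,\Gamma'+x^2\rho''\,\Gamma/x\leq\big((0.29+0.31\rho_2)+1.1(1-\rho_2)+\tfrac1{16}\big)|A'|\\
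&=(1.4525-0.79\rho_2)\,|A'| .
\end{align*}
Hence $E_1'>0$ and $xE_1''\leq1.7E_1'$. By Proposition~\ref{PQ}(c) and Lemma~\ref{LJ}, the function $E-E_1$ is increasing and concave. Therefore
\[
E'>0,\qquad xE''\leq\sqrt3\,E' .
\]
Since $E(\frac85x_*)<0$ and $E(\infty)=\kappa^2>0$, there is exactly one zero $x_{\rm out}$.

For $x>x_{\rm out}$ put $\beta=\theta B/B\geq 0$ and $\epsilon=\theta E/E>0$. Then $\theta\epsilon\leq(1+\sqrt3)\epsilon-\epsilon^2$. The concavity of $B$ gives $\theta\beta\leq\beta-\beta^2$. For $z=(xBE)^{-1/2}$ one finds
\[
\frac{2\,\theta^2z}z=\frac{(1+\beta+\epsilon)^2}2-\theta\beta-\theta\epsilon\geq\frac{(1-\sqrt3\,\epsilon)^2}2\geq0 .
\]
Further, by \eqref{N},
\[
\theta^2\sqrt h=\frac g{2\sqrt h}\Big(\theta N-N^2-\frac{gN^2}{2h}\Big)\leq0 .
\]
Since $W^{-1/2}=z/\sqrt h$, we obtain
\[
\frac{d^2}{d\sigma^2}W^{-1/2}=h\big(\sqrt h\,\theta^2z-z\,\theta^2\sqrt h\big)\geq0 .\qedhere
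\]
\end{proof}

\subsection{Absence of real modes}

Part 1 of the next proof shows that an outgoing solution has decreasing modulus. For Bessel functions this is a consequence of Nicholson's formula; see \cite{Ha} for general results of this type. A dot denotes $\frac d{d\sigma}$.

\begin{Lemma}\label{LODE}
Let $w$ be a smooth real function on $\mathbb R$, and let $\sigma_1<\sigma_2$ and $q_0>0$. Suppose that:
\begin{enumerate}\itemsep=0pt
\item[{\rm(a)}] on $(-\infty,\sigma_1]$, $w$ is nonnegative and nonincreasing, and $w(-\infty)=q_0^2$;
\item[{\rm(b)}] on $[\sigma_1,\sigma_2]$ one has $w\leq0$, and $\int_{\sigma_1}^{\sigma_2}|w|\,d\sigma>q_0$;
\item[{\rm(c)}] on $(\sigma_2,\infty)$, $w$ is positive, and $w^{-1/2}$ is convex with limit $0$ at $\infty$.
\end{enumerate}
Then $\ddot\psi+w\psi=0$ has no solution with $|\psi|\to1$, $\dot\psi/\psi\to\pm iq_0$ at $-\infty$ and with $\psi\to0$, $\dot\psi/\psi-i\sqrt w\to-\frac14$ at $+\infty$.
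\end{Lemma}

\begin{proof}
Suppose that $\psi$ is such a solution.

1.~On $(\sigma_2,\infty)$ put $q=\sqrt w$ and $\varepsilon=\dot q/q^2$. By (c), $\varepsilon$ is nonnegative and nonincreasing. The function
\[
\mathcal E=q^{-1}|\dot\psi-iq\psi|^2+\varepsilon\Re(\bar\psi\dot\psi)
\qquad\text{satisfies}\qquad
\dot{\mathcal E}=\dot\varepsilon\,\Re(\bar\psi\dot\psi),\qquad\mathcal E(\infty)=0 .
\]
For large $\sigma$ one has $\Re(\bar\psi\dot\psi)<0$. Suppose that $\Re(\bar\psi\dot\psi)$ has a last zero $\sigma_3>\sigma_2$. Then $\mathcal E(\sigma_3)\geq0$ and $\mathcal E$ is nondecreasing on $[\sigma_3,\infty)$. So $\mathcal E=0$ and $\dot\varepsilon=0$ on this half line. Then $1/q$ is affine and positive and tends to zero, which is impossible. We conclude that $\Re(\bar\psi\dot\psi)\leq0$ at $\sigma_2$.

2.~By (a), the function $|\dot\psi|^2+w|\psi|^2$ is nonincreasing on $(-\infty,\sigma_1]$. Hence $|\dot\psi(\sigma_1)|^2\leq2q_0^2$.

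3.~Let $\psi_1$, $\psi_2$ be the solutions with Cauchy data $(1,0)$, $(0,1)$ at $\sigma_2$, and write $\psi=c_1\psi_1+c_2\psi_2$. Part 1 gives $\Re(\bar c_1c_2)\leq0$. Conservation of the flux gives $|\Im(\bar c_1c_2)|=q_0$. By (b) one has $\dot\psi_1<-q_0$ and $\dot\psi_2\geq1$ at $\sigma_1$. At this point, therefore,
\[
|\dot\psi|^2\geq|c_1|^2\dot\psi_1^2+|c_2|^2\dot\psi_2^2\geq2|c_1c_2|\,|\dot\psi_1\dot\psi_2|>2q_0^2 .
\]
This contradicts part 2.
\end{proof}

\begin{Theorem}\label{Treal}
Let $D\geq7$ and $M\geq0$, and suppose that at least two rotation parameters vanish. Then there are no real modes.
\end{Theorem}

\begin{proof}
By Lemma~\ref{Lsuper}, a real mode satisfies the assumptions of this section. Lemmas~\ref{Lbar} and~\ref{Lin} give a point $x_{\rm in}\in(x_+,\sqrt{x_+x_*})$ such that $W$ is nonnegative and nonincreasing on $(x_+,x_{\rm in}]$, and $W\leq 0$ on $[x_{\rm in},\frac85x_*]$. By Lemma~\ref{Lbar} and Proposition~\ref{Pout}, the function $w=W/4$ satisfies (a), (b) and (c) of Lemma~\ref{LODE}. Here $\sigma_1$, $\sigma_2$ correspond to $x_{\rm in}$, $x_{\rm out}$, and $q_0=\frac12\sqrt{W(x_+)}$.

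A constant multiple $\psi$ of $\sqrt f\,u_{\rm hor}$ has the required behaviour at $-\infty$. It is also a multiple of $U/\sqrt{rh}$, where $U\sim e^{i\kappa r}$ and $U^{-1}dU/dr=i\kappa+O(r^{-2})$. Hence $\psi\to0$ at $+\infty$, and
\[
\dot\psi/\psi=\tfrac12i\kappa r-\tfrac14+O(r^{-1}),\qquad\sqrt w=\tfrac12|\kappa|r+O(r^{-1}).
\]
So $\psi$ or $\bar\psi$ contradicts Lemma~\ref{LODE}.
\end{proof}

\section{The upper half plane}\label{S5}

The principle that a growing mode can only arise by crossing the real axis goes back, for the Kerr metric, to \cite{HW,PT}. We give the argument in full, since for non-real $\omega$ the operators $\mathcal G(x)$ need not be diagonalizable.

Fix $\mu$, $M$ and the $m_j$. Consider the black holes with rotation parameters $\tau a_j$, for $0\leq\tau\leq1$. All of them belong to our family, and $x_+(\tau)\geq x_+(1)$. Put $C=\sum|a_jm_j|/x_+(1)$.

\subsection{A bound for the frequency}

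\begin{Lemma}\label{Lbound}
Suppose that $\Im\omega>0$ and that $u_{\rm hor}$ and $u_\infty$ are proportional for some joint eigenvalue $G$. Then $|\omega|\leq\tau C$.
\end{Lemma}

\begin{proof}
Pairing $\mathcal GY=GY$ with $Y$ gives $G=\omega^2\bar F-L$, where $\bar F(x)=\int_{\mathbb S}F|Y|^2>0$ and $L(x)\geq0$. Write $k=\omega-\Omega(x)$, so that $|\Omega|\leq\tau C$. Multiply \eqref{rad} by $\bar u$ and integrate. The boundary terms vanish, and one obtains
\[
c_2\omega^2-2c_1\omega+c_0=\int\big(4\Delta|u'|^2+PL|u|^2\big)\,dx\geq0 .
\]
Here $c_1$ is real, $c_2=\int P(\bar F+\mu/\Delta)|u|^2dx$ and $c_0=\int\mu P\Omega^2\Delta^{-1}|u|^2dx$. The two roots of this real quadratic equation are $\omega$ and $\bar\omega$. Hence $|\omega|^2\leq c_0/c_2\leq\tau^2C^2$.
\end{proof}

\subsection{The construction of the function $\mathcal W(\omega,\tau)$}

Fix $C_1>C$ and suppose that $|\omega|\leq C_1$. Then $\mathcal A$ is a uniformly bounded perturbation of $-\Delta_{\mathbb S}$. The eigenvalues of $-\Delta_{\mathbb S}$ are the numbers $l(l+D-3)$.

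Take the circle with centre $0$ through the midpoint of the $l$th gap. For large $l$ it lies in the resolvent set of $\mathcal A$, for all $\omega$ and $\tau$. Let $\mathcal P_l(\omega,\tau)$ be the corresponding Riesz projection, acting on functions with the given $m_j$. It has finite rank, is holomorphic in $\omega$ and continuous in $(\omega,\tau)$, and commutes with every $\mathcal G(x)$. By the resolvent identity, it differs in norm by $O(1/l)$ from the projection for $-\Delta_{\mathbb S}$. So $\mathcal P_l$ tends strongly to the identity.

The operators $\mathcal G(x)$ can be put simultaneously in triangular form on the image of $\mathcal P_l$. The diagonal entries are joint eigenvalues. For $\Im\omega>0$, define $\mathcal W(\omega,\tau)$ as the product, over these entries, of the Wronskians $\Delta(u_{\rm hor}u_\infty'-u_{\rm hor}'u_\infty)$.

{\it The function $\mathcal W$ is continuous in $(\omega,\tau)$ and holomorphic in $\omega$.} Indeed, by Section~\ref{S22} the Wronskian is an entire function of the lower coefficients of the polynomial $G\prod(x+\beta_\alpha)$. Substitute for these the corresponding coefficients of $\mathcal G(x)\prod(x+\beta_\alpha)$, which are commuting endomorphisms of the image of $\mathcal P_l$. The determinant of the result is $\mathcal W$.

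\begin{Theorem}\label{Tmain}
Let $D\geq7$ and $M\geq0$. On a Myers--Perry black hole of dimension $D$ with at least two vanishing rotation parameters, the Klein--Gordon equation with mass $M$ has no growing modes.
\end{Theorem}

\begin{proof}
Suppose that $\Psi$ is a growing mode with frequency $\omega_1$. Choose $C_1>\max(C,|\omega_1|)$, and take $l$ so large that $\mathcal P_l(\omega_1,1)\Psi\neq0$. This projection satisfies \eqref{KG} and \eqref{L2}. In a basis in which the system is upper triangular, its last non-zero component solves \eqref{rad}. By \eqref{L2}, this component is a multiple of $u_{\rm hor}$ and of $u_\infty$. Hence $\mathcal W(\omega_1,1)=0$.

Let $\mathcal T$ be the set of $\tau\in[0,1]$ for which $\mathcal W(\cdot,\tau)$ has a zero in the open half disk $|\omega|<C_1$, $\Im\omega>0$. Then $1\in\mathcal T$. By Lemma~\ref{Lbound} all zeros satisfy $|\omega|\leq\tau C$. So $0\notin\mathcal T$, and $\mathcal W(\cdot,\tau)$ never vanishes identically. By Hurwitz's theorem, $\mathcal T$ is open.

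We show that $\mathcal T$ is closed. Take a convergent sequence in $\mathcal T$, together with zeros $\omega$ and joint eigenvalues $G$ whose Wronskians vanish. The normalized eigenfunctions lie in a vector bundle of finite rank over a compact set. After passing to a subsequence, $\omega$ converges and $G$ converges to a joint eigenvalue. By Section~\ref{S22} and Lemma~\ref{Lcont}, the solutions $u_{\rm hor}$ and $u_\infty$ are still proportional in the limit. By Theorem~\ref{Treal} the limit of $\omega$ is not real. So the limit of the sequence lies in $\mathcal T$.

This contradicts the connectedness of $[0,1]$.
\end{proof}

\subsection{Remarks}

1.~Theorem~\ref{Treal} includes the frequencies $|\omega|\leq M$. In particular, these black holes carry no stationary bound states of a massive scalar field.

2.~On the product of the black hole with a flat space $\mathbb R^p$, a Fourier mode with wave vector $\zeta$ satisfies \eqref{KG} with $M^2$ replaced by $M^2+|\zeta|^2$. So the corresponding rotating black strings and branes have no growing scalar modes either. For one non-zero spin this agrees with the prediction of \cite{CY}.

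3.~The vanishing of two rotation parameters is used in \eqref{varpi}, \eqref{N}, Proposition~\ref{PQ} and Lemma~\ref{Lrho}. Without this hypothesis $J$ can be negative near the horizon, and the estimates of Section~\ref{S4} do not apply.

\end{document}
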